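# Milman's contraction conjecture near the round sphere under a sectional curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman conjectured that a sphere with Ric ≥ n−1 is the image of the unit sphere under a 1-Lipschitz map preserving normalized volume. This is now known to be true for n = 2 and false for n ≥ 3. We prove that in every dimension n ≥ 3 the conclusion holds for all metrics with sec ≥ 1 in a fixed neighbourhood of the unit round metric. More generally, it holds for manifolds with sec ≥ 1, bounded geometry and almost maximal volume. The curvature hypothesis is optimal: the statement fails under every weaker convex condition on the curvature tensor.

## 1. Introduction

Let $(S,g_0)$ be the unit sphere in $\mathbb R^{n+1}$, with distance $d$ and uniform probability measure $\sigma$. Manifolds are smooth, closed and connected. A *transport map* $T:S\to(M^n,g)$ is a continuous map pushing $\sigma$ to the normalized volume of $g$. Milman [M, Conjecture 4] conjectured that a 1-Lipschitz transport map exists whenever $M$ is diffeomorphic to $S$ and $\mathrm{Ric}\ge n-1$.

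### Previously known results

* Serres [S] proved this for $n=2$ and metrics $C^{5,\alpha}$-close to a round metric of radius $\rho<1$.
* Ge and Serres [GS] extended this to all $n$, assuming only $C^{0,\alpha}$-closeness. In both papers the perturbation is absorbed by the gap $1-\rho$, so the neighbourhood degenerates as $\rho\to1$.
* Aryan, Han and Zhu [AHZ] proved the full conjecture for $n=2$. They also proved it in all dimensions for strictly convex hypersurfaces of $\mathbb S^{n+1}$. They use inverse mean curvature flow, and their intrinsic result relies on the two-dimensional Weyl embedding theorem.
* The conjecture is false for $n\ge4$ (Aryan [A]) and for $n=3$ (Lin, Wang and Xu [LWX]), because its consequence $\lambda_k(M)\ge\lambda_k(S)$ for Laplace eigenvalues fails. That eigenvalue comparison is proved for $n=2$ in [LWX].

Bi-Lipschitz homeomorphisms to the sphere with distortion linear in the volume deficit are studied in [C]. Such bounds do not give contractions.

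### New results

By the above, the remaining problem is to find an intrinsic hypothesis that works for $n\ge3$. Define the volume deficit
$$\delta=1-\mathrm{vol}(M)/\mathrm{vol}(S).$$
If $\sec\ge1$, then $\delta\ge0$, with equality only for the unit sphere (Bishop).

**Theorem A.** *For $n\ge3$ and $\Lambda\ge1$ there is $\delta_0(n,\Lambda)>0$ with the following property. Let $(M^n,g)$ satisfy $\sec\ge1$ and $\delta\le\delta_0$, and assume one of:*

*(a) $|\nabla^j\mathrm{Rm}|\le\Lambda$ for $0\le j\le n+1$;*

*(b) $\sec\le1+\Lambda\,\delta^{1-1/(2n)}$.*

*Then there is a smooth transport diffeomorphism $T:S\to M$ with*
$$(1-\delta)\,d(x,y)\le d_g(Tx,Ty)\le(1-\delta^2)\,d(x,y)\qquad(x,y\in S).$$

**Corollary.** *There is $\varepsilon_n>0$ such that every metric $g$ on $S$ with $\|g-g_0\|_{C^{n+3}}\le\varepsilon_n$ and $\sec_g\ge1$ admits a 1-Lipschitz transport map. For these metrics, and for all manifolds in Theorem A,*
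$$(1-\delta^2)^{-2}\lambda_k(S)\le\lambda_k(M)\le(1-\delta)^{-2}\lambda_k(S)\qquad\text{for all }k\ge1 .$$
*In particular, $\lambda_k(M)=\lambda_k(S)$ for a single $k\ge1$ forces $M$ to be the unit sphere.*

The first assertion is a case of (a). The rest follows by pulling back functions by $T$ in the min–max principle.

The neighbourhood thus depends only on $n$. No gap $1-\rho$ is needed, and the curvature may equal 1 on some planes. No embedding is needed either. For example, take a Berger 3-sphere with slightly lengthened fibres, scaled so that $\min\sec=1$. Its curvature operator minus the identity has rank two, which the Gauss equation forbids for a hypersurface of $\mathbb S^4$.

With only an upper curvature bound, we get a contraction up to an almost quadratic error.

**Theorem B.** *For $n\ge3$, $\Lambda\ge1$ and $0<\alpha<1$ there is $\delta_0>0$ such that every $(M^n,g)$ with $1\le\sec\le\Lambda$ and $\delta\le\delta_0$ admits a smooth transport diffeomorphism with $\mathrm{Lip}(T)\le1+\delta^{2-\alpha}$.*

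To state optimality, define the *curvature excess*
$$E(g)(u,v,z,w)=\mathrm{Rm}_g(u,v,z,w)-g(u,z)g(v,w)+g(u,w)g(v,z),$$
with signs such that $E(g)(u,v,u,v)=(\sec_g(u,v)-1)|u\wedge v|_g^2$. For an algebraic curvature tensor $R$, write $R\ge0$ if $R(u,v,u,v)\ge0$ for all $u,v$.

**Theorem C.** *Let $n\ge3$, and let $\mathcal C$ be an $O(n)$-invariant convex cone of algebraic curvature tensors that strictly contains $\{R\ge0\}$. There are $F\in C^\infty(S)$ and $c>0$ such that, for all small $t>0$, the metric $g_t=e^{-2tF}g_0$ has $E(g_t)\in\mathcal C$ everywhere, but every surjective map $(S,g_0)\to(S,g_t)$ has Lipschitz constant at least $1+ct$.*

Transport maps are surjective, and $\delta(g_t)=O(t)$. So Theorem A(a), the Corollary and Theorem B all fail if $\sec\ge1$ is relaxed to $E(g)\in\mathcal C$. This covers $\mathrm{Ric}\ge n-1$ and all the intermediate Ricci bounds $\mathrm{Ric}_k\ge k$ with $k\ge2$.

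Our results concern almost maximal volume. We do not decide whether $\sec\ge1$ alone implies Milman's conclusion for $n\ge3$.

### Method

By Rauch's comparison theorem, normal coordinates at a point give a contraction, but it does not preserve volume. The key observation is that, to first order, the *average of normal coordinates over all base points* has constant Jacobian (§3). This follows from the classical symmetry of the Jacobian of the exponential map in its two endpoints.

We then show that the nonlinear errors are $O(\delta^{2-\alpha})$ for every $\alpha>0$ (§§4–5), while the first-order gain is at least $c\delta^p$ for some $p<2$ (§§6–7). The gauge in §4 is the usual Bianchi–DeTurck gauge. The Jacobian correction in §5 follows an idea of Dacorogna and Moser [DM].

## 2. Preliminaries

From now on $n\ge3$. Norms, traces, $\nabla$ and $\Delta=\mathrm{tr}\nabla^2$ refer to $g_0$, and we identify vectors with 1-forms. The contractions of a curvature tensor $R$ are written $\mathrm{Ric}\,R$ and $\mathrm{scal}\,R$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $n$, $\Lambda$ and the parameters $s,\eta$ fixed in §4.

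If $R\ge0$, each sectional curvature of $R$ is at most $\mathrm{scal}\,R$. By polarization,
$$|R|\lesssim\mathrm{scal}\,R.\tag{1}$$

For a symmetric 2-tensor $h$, let $Lh=\frac{d}{dt}\big|_{0}E(g_0+th)$. In coordinates, the $(0,4)$ curvature tensor is a constant-coefficient linear expression in $\partial^2g$ plus terms $g^{-1}*\partial g*\partial g$. Hence, for $|h|\le\frac12$,
$$E(g_0+h)=Lh+Q,\qquad |Q|\lesssim|h|^2+|\nabla h|^2,\tag{2}$$
where $Q$ is a smooth function of $(h,\nabla h)$ alone. Since $E(g_0)=0$, diffeomorphism invariance gives $L(\mathcal L_Xg_0)=0$ for every vector field $X$.

Let $\beta h=\mathrm{div}\,h-\frac12d\,\mathrm{tr}\,h$. The standard variation formulas [B, Chapter 1.K] give
$$\beta(\mathcal L_Xg_0)=(\Delta+n-1)X,\tag{3}$$
$$Ph:=\Delta h-2h+2(\mathrm{tr}\,h)g_0=-2\,\mathrm{Ric}(Lh)\qquad\text{if }\beta h=0.\tag{4}$$

Since $n<2(n-1)<2(n+1)$, the number $2(n-1)$ is not an eigenvalue of $-\Delta$ on functions. This has two consequences.

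First, $P$ is invertible, because it acts as $\Delta-2$ on trace-free tensors and as $\Delta+2(n-1)$ on traces. As for any invertible Laplace-type operator, its Green kernel is $O(d^{2-n})$.

Second, the kernel of $\Delta+n-1$ on vector fields consists of the Killing fields. Indeed, this operator is $2(n-1)$ minus the Hodge Laplacian, so it preserves the Hodge decomposition and is injective on exact forms. For $\mathrm{div}X=0$ we have $\int\langle\beta\mathcal L_Xg_0,X\rangle=-\frac12\int|\mathcal L_Xg_0|^2$. The Schauder estimate for (3), with data in divergence form, now gives for $0<\eta<1$
$$\|X\|_{C^{1,\eta}}\lesssim\|\mathcal L_Xg_0\|_{C^{0,\eta}}\quad\text{if $X$ is $L^2$-orthogonal to the Killing fields.}\tag{5}$$

For a $C^1$-small vector field $Y$, let $\Phi_Y(x)=(x+Y(x))/|x+Y(x)|$. This is a diffeomorphism of $S$, and
$$\Phi_Y^*g_0=g_0+\mathcal L_Yg_0+N(Y),\tag{6}$$
where $N$ is a smooth function of $(Y,\nabla Y)$ vanishing to second order.

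Finally, we use the Kato norm
$$\|f\|_K=\sup_x\int d(x,y)^{2-n}|f(y)|\,d\sigma(y).$$
It satisfies $\|f\|_{L^1}\lesssim\|f\|_K\lesssim\|f\|_\infty$.

## 3. Averaged normal coordinates

If $R$ is a field of curvature tensors on $S$, extend $R_y$ to $\mathbb R^{n+1}$ by projecting its arguments to $T_yS$. For $e\in T_xS$, define
$$(\mathcal KR)_x(e,e)=\int b(d(x,y))\,R_y(x,e,x,e)\,d\sigma(y),$$
$$b(u)=\frac{2}{\sin^nu}\int_u^\pi\sin(r-u)\sin^{n-2}r\,dr .$$

The last integral is smooth on $[0,\pi]$ and positive for $u<\pi$, and it vanishes to order exactly $n$ at $\pi$. Hence $b\ge c_n>0$, $b\lesssim u^{-n}$ and $|b'|\lesssim u^{-n-1}$ on $(0,\pi)$. The projection of $x$ to $T_yS$ has length $\sin d(x,y)$. So the kernel of $\mathcal K$ is $O(d^{2-n})$, and its $x$-derivative is $O(d^{1-n})$. Therefore
$$\|\mathcal KR\|_\infty\lesssim\|R\|_K,\qquad\|\mathcal KR\|_{C^{0,1}}\lesssim\|R\|_\infty.\tag{7}$$
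If $R\ge0$, then
$$\mathcal KR\ge c_n\,m(R)\,g_0,\qquad m(R):=\min_{x,e\text{ orthonormal}}\int R_y(x,e,x,e)\,d\sigma(y)\ge0.\tag{8}$$
Since $\mathcal K$ is bounded on $C^0$ and commutes with rotations, it preserves smoothness.

**Proposition 1.** *For every smooth symmetric 2-tensor $h$ there is a smooth vector field $X$, orthogonal to the Killing fields, such that $\tilde h=h+\mathcal L_Xg_0$ satisfies*
$$\tilde h=-\mathcal K(Lh),\qquad\mathrm{tr}\,\tilde h\equiv\int\mathrm{tr}\,h\,d\sigma .$$

*Proof.* **One base point.** Let $g_t=g_0+th$. For $p\in S$, the map $A_t=(I+th_p)^{-1/2}$ is an isometry from $(T_pS,g_0)$ to $(T_pS,g_t)$. On $S\setminus\{-p\}$, put
$$\Psi_t=\exp_p^{g_t}\circ A_t\circ(\exp_p^{g_0})^{-1},\qquad X_p=\partial_t|_0\Psi_t,$$
$$h^p=\partial_t|_0\Psi_t^*g_t=h+\mathcal L_{X_p}g_0 .$$

The map $(p,v)\mapsto\partial_t|_0\exp_p^{g_t}(A_tv)$ is smooth on $TS$. So, with $r=d(p,x)$, we have $|X_p(x)|\le C_h$ and $|\nabla X_p(x)|\le C_h/(\pi-r)$. Thus $X_p\in W^{1,1}(S)$, uniformly in $p$. In particular $\int\mathrm{div}X_p\,d\sigma=0$, and
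$$\int\mathrm{tr}\,h^p\,d\sigma=\int\mathrm{tr}\,h\,d\sigma.\tag{9}$$

By the Gauss lemma, $h^p(\partial_r,\cdot)=0$. For the other components, consider the $g_t$-geodesic from $p$ with initial vector $A_tv$, where $|v|=1$, and a $g_t$-parallel orthonormal normal frame $(e_a)$ along it. The Jacobi matrix satisfies
$$J_t''+(I+tk+O(t^2))J_t=0,\qquad J_t(0)=0,\quad J_t'(0)=I,$$
where $k_{ab}=Lh(e_a,\partial_r,e_b,\partial_r)$ along the round geodesic. Hence
$$\partial_t|_0J_t(r)=-\int_0^r\sin(r-u)\sin u\;k(u)\,du .$$
The normal block of $\Psi_t^*g_t$ is $J_t^{\mathsf T}J_t/\sin^2r$. It follows that, for all $e\in T_xS$,
$$h^p_x(e,e)=-\frac2{\sin r}\int_0^r\sin u\,\sin(r-u)\;Lh\big(e(u),\gamma'(u),e(u),\gamma'(u)\big)\,du.\tag{10}$$
Here $\gamma$ is the unit-speed round segment joining $x$ and $p$, and $e(u)$ is the parallel transport of $e$. The weight is invariant under $u\mapsto r-u$, so we may take $\gamma(0)=x$.

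**Averaging.** Put $X=\int X_p\,d\sigma(p)\in W^{1,1}$, so that $\tilde h=\int h^p\,d\sigma(p)$. At $y=\gamma(u)$, the projection of $x$ to $T_yS$ is $-\sin u\,\gamma'(u)$. The projection of $e$ differs from $e(u)$ by a multiple of $\gamma'(u)$. So the curvature term in (10) equals $(Lh)_y(x,e,x,e)/\sin^2u$.

Integrate (10) over $p$ in polar coordinates at $x$, where the density is proportional to $\sin^{n-1}r$. Exchanging the $r$ and $u$ integrals gives $\tilde h=-\mathcal K(Lh)$. In particular $\tilde h$ is smooth, and so is $X$, by (3). Subtracting a Killing field from $X$ does not change $\tilde h$.

**The trace.** By (10),
$$\mathrm{tr}\,h^p_x=-\frac2{\sin r}\int_0^r\sin u\,\sin(r-u)\,\mathrm{Ric}(Lh)(\gamma',\gamma')\,du,$$
which is symmetric in $p$ and $x$. Therefore, by (9),
$$\mathrm{tr}\,\tilde h_x=\int\mathrm{tr}\,h^p_x\,d\sigma(p)=\int\mathrm{tr}\,h^x_p\,d\sigma(p)=\int\mathrm{tr}\,h\,d\sigma.\qquad\square$$

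If $Lh\ge0$, then $\tilde h$ is negative semidefinite with constant trace. This is the linearized form of Theorem A.

## 4. Estimates in terms of the volume deficit

Fix an integer $s\ge0$ and $\eta\in(0,\frac14)$. In §§4–6 we assume
$$\sec_g\ge1,\qquad|\nabla_g^j\mathrm{Rm}_g|_g\le\Lambda\quad(0\le j\le s),\qquad0<\delta\le\delta_0,\tag{11}$$
where $\delta_0$ is small in terms of $n,s,\Lambda,\eta$.

**Lemma 2.** *Given $\varepsilon>0$, if $\delta_0$ is small enough, then $(M,g)$ is isometric to $(S,g_0+h)$ with $h$ smooth, $\beta h=0$ and $\|h\|_{C^{s+1}}\le\varepsilon$.*

*Proof.* Manifolds with $\mathrm{Ric}\ge n-1$ and $\delta\to0$ converge to $S$ in the Gromov–Hausdorff sense [Co]. By Cheeger–Gromov compactness [P, Chapter 11], the class (11) is precompact in $C^{s+1,\gamma}$ for every $\gamma<1$. We may therefore assume that $M=S$ and that $g$ is as close to $g_0$ in $C^{s+1,1/2}$ as we wish.

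Write $\bar g=\Phi_Y^*g_0$, and let $\beta_{\bar g}$ be the operator $\beta$ formed with $\bar g$. The map $(Y,g)\mapsto\beta_{\bar g}g$ is smooth from a neighbourhood of $(0,g_0)$ in $C^{s+2,1/2}\times C^{s+1,1/2}$ to $C^{s,1/2}$. Since $\beta_{\bar g}\bar g=0$, its $Y$-derivative at $(0,g_0)$ is $-(\Delta+n-1)$, by (3). This operator is invertible on the orthogonal complement of the Killing fields. The implicit function theorem gives a small $Y$ such that $\omega=\beta_{\bar g}g$ is a Killing field of $g_0$.

Integration by parts gives $\int\omega(Z)\,d\mathrm{vol}_{\bar g}=0$ for every Killing field $Z$ of $\bar g$. Take for $Z$ the pullback of the vector field $\omega$ by $\Phi_Y$. Killing fields form a finite-dimensional space, so $\|Z-\omega\|_\infty\lesssim\|Y\|_{C^1}\|\omega\|_{L^2}$. As $Y$ is small, this forces $\omega=0$.

The equation $\beta_{\bar g}g=0$ is a quasilinear elliptic system for $Y$, so $Y$ is smooth. Take $h=(\Phi_Y^{-1})^*g-g_0$. $\square$

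From now on $g=g_0+h$ as in Lemma 2, with $\varepsilon$ small. Write $E=E(g)=Lh+Q$, and let $X,\tilde h$ be given by Proposition 1. We have
$$E\ge0,\qquad\|E\|_{C^s}+\|Q\|_{C^s}\lesssim1.\tag{12}$$

**Proposition 3.** *With $\tau=\delta^{1-2\eta}$,*
$$\|h\|_{C^{0,\eta}}+\|X\|_{C^{1,\eta}}\lesssim\tau,\qquad\|Q\|_K\lesssim\tau^2,\qquad\int\mathrm{tr}\,h\,d\sigma=-2\delta+O(\tau^2).$$

*Proof.* Let $\kappa=\|Lh\|_K$, so that $\kappa\lesssim1$ by (12).

**Step 1: quadratic terms.** By (4) and the Green kernel bound, $\|h\|_\infty\lesssim\kappa$. Then (4) also gives $\|\Delta h\|_K\lesssim\kappa$. The Green function of $1-\Delta$ is positive and comparable to $d^{2-n}$. Integrating the identity
$$2|\nabla h|^2=|h|^2-(1-\Delta)|h|^2-2\langle h,\Delta h\rangle$$
against it gives $\big\||\nabla h|^2\big\|_K\lesssim\kappa^2$. Using (2) and $1-\delta=\int\sqrt{\det(I+h)}\,d\sigma$, we obtain
$$\|Q\|_K\lesssim\kappa^2,\qquad\int\mathrm{tr}\,h\,d\sigma=-2\delta+O(\kappa^2).\tag{13}$$

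**Step 2: positivity bounds $\tilde h$.** We have $\mathcal KE=-\tilde h+\mathcal KQ$. This tensor is positive semidefinite. By Proposition 1, (7) and (13), its trace is $2\delta+O(\kappa^2)$. Hence
$$\|\tilde h\|_\infty\lesssim\delta+\kappa^2.\tag{14}$$

**Step 3: a bound for $\kappa$.** Suppose that $k$ is a smooth tensor with $Lk=Lh$, and that $\|k\|_\infty+\|Q\|_K\le\mu$ with $0<\mu\lesssim1$. We claim that
$$\kappa\lesssim\mu^{1-\eta}.\tag{15}$$
Let $0<r\le\pi$. Take a standard cutoff $\chi$, equal to 1 on a ball $B_r$ and supported in $B_{2r}$. By (1) and two integrations by parts,
$$\int_{B_r}|E|\lesssim\int\chi\,\mathrm{scal}(Lk)+\int\chi\,\mathrm{scal}\,Q\lesssim r^{n-2}\mu .$$
In the integral defining $\|E\|_K$, use $|E|\lesssim1$ on a ball of radius $r\le1$, and use this estimate on the dyadic annuli outside it. We get
$$\|E\|_K\lesssim r^2+\mu\,(1+\log(1/r)).$$
Taking $r=\min(1,\sqrt\mu)$ and using $\kappa\le\|E\|_K+\|Q\|_K$ proves (15).

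**Step 4: conclusion.** Apply (15) with $k=h$. This gives $\kappa\lesssim\varepsilon^{1-\eta}$, so $\kappa$ is small. Now apply it with $k=\tilde h$. By (13) and (14),
$$\kappa\lesssim\delta^{1-\eta}+\kappa^{2-2\eta}.$$
The last term can be absorbed, so $\kappa\lesssim\delta^{1-\eta}\le\tau$. With (13), this proves the last two assertions.

It also gives $\|h\|_\infty+\|\tilde h\|_\infty\lesssim\delta^{1-\eta}$. Both tensors are bounded in $C^{0,1}$, by Lemma 2, (7) and (12). By interpolation, their $C^{0,\eta}$ norms are $\lesssim\delta^{(1-\eta)^2}\le\tau$. Finally, (5) bounds $X$. $\square$

## 5. The transport map

**Proposition 4.** *There is a smooth transport diffeomorphism $T:(S,g_0)\to(S,g)$ with*
$$\mathrm{Lip}(T)^{-2}\ge1+c\,m(E)-C\delta^{2-4\eta},$$
*where $c,C>0$ depend only on $n,s,\Lambda,\eta$.*

*Proof.* We look for $T^{-1}=\Phi_Y$ with $Y=\nabla f-X$. With determinants taken relative to $g_0$, (6) gives
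$$\log\det\Phi_Y^*g_0=2\,\mathrm{div}Y+N_1(Y),\qquad\log\det g=\mathrm{tr}\,h+N_2 .$$
Here $\|N_2\|_{C^{0,\eta}}\lesssim\tau^2$ and $N_1(0)=0$. For small $Y,Y'$,
$$\|N_1(Y)-N_1(Y')\|_{C^{0,\eta}}\lesssim(\|Y\|_{C^{1,\eta}}+\|Y'\|_{C^{1,\eta}})\,\|Y-Y'\|_{C^{1,\eta}} .$$

By Proposition 1, the function $\mathrm{tr}\,h+2\,\mathrm{div}X=\mathrm{tr}\,\tilde h$ is constant. So the volume forms of $\Phi_Y^*g_0$ and $g$ have constant ratio exactly when
$$2\Delta f=N_2-N_1(\nabla f-X)+\text{const}.\tag{16}$$

Let $\Delta^{-1}$ denote the operator that subtracts the mean and then inverts $\Delta$. Consider the map
$$f\mapsto\tfrac12\Delta^{-1}\big(N_2-N_1(\nabla f-X)\big).$$
By Schauder estimates and Proposition 3, it sends the ball $\|f\|_{C^{2,\eta}}\le\tau$ into a ball of radius $O(\tau^2)$ about 0, with Lipschitz constant $O(\tau)$. It therefore has a fixed point $f$, which solves (16) and satisfies $\|f\|_{C^{2,\eta}}\lesssim\tau^2$. Equation (16) is elliptic at $f$ and has smooth data, so $f$ is smooth. Thus $T=\Phi_Y^{-1}$ is a smooth transport diffeomorphism.

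By (6), (7) and Propositions 1 and 3,
$$\Phi_Y^*g_0-g=-\tilde h+2\nabla^2f+N(Y)=\mathcal KE+O(\tau^2).$$
Using (8) and $\frac12g_0\le g\le2g_0$, we get $\Phi_Y^*g_0\ge(1+c\,m(E)-C\tau^2)\,g$. $\square$

## 6. A lower bound for the gain

The quantity $m(E)$ sees only one 2-plane at each point, so positivity alone does not bound it from below. We use the second Bianchi identity.

For a function $f$ on $[0,\pi/2]$, put
$$I_j(f)=\int_0^{\pi/2}|f|\,\sin^j\rho\,\cos\rho\,d\rho .$$

**Lemma 5.** *If $\|f\|_{C^s}\le A$ and $0\le i<j\le n$, then*
$$I_i(f)\lesssim A\,\big(I_j(f)/A\big)^{\frac{s+1+i}{s+1+j}} .$$

*Proof.* Let $0<r\le\frac12$. On $[0,2r]$, the function $f$ is within $O(Ar^s)$ of a polynomial of degree less than $s$ (the zero polynomial if $s=0$). Equivalence of norms on polynomials and scaling give
$$\sup_{[0,r]}|f|\lesssim\frac1r\int_r^{2r}|f|+Ar^s\lesssim r^{-1-j}I_j(f)+Ar^s .$$
On $[r,\pi/2]$ we have $\sin^i\rho\lesssim r^{i-j}\sin^j\rho$. Hence
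$$I_i(f)\lesssim r^{i-j}I_j(f)+Ar^{s+1+i}.$$
If $f\not\equiv0$, take $r=\frac12(I_j(f)/A)^{1/(s+1+j)}$, which is at most $\frac12$. $\square$

**Proposition 6.** *If $\|E\|_{C^s}+\|Q\|_{C^s}\le A$, then*
$$m(E)+\|Q\|_{L^1}\gtrsim A\,(\delta/A)^{p},\qquad p=\frac{(s+1+n)(s+3)}{(s+1)(s+2)} .$$

*Proof.* **Reduction to one variable.** Let $x,e$ attain the minimum in (8), and let $\Pi$ be their span. Write
$$y=\cos\rho\;a+\sin\rho\;z,\qquad0<\rho<\pi/2,$$
with unit vectors $a\in\Pi$ and $z\in\Pi^\perp$. Then
$$g_0=d\rho^2+\cos^2\!\rho\,d\phi^2+\sin^2\!\rho\,g_{\mathbb S^{n-2}},$$
and the distribution of $\rho$ under $\sigma$ has density proportional to $\sin^{n-2}\rho\cos\rho$.

Choose an orthonormal frame $\partial_\rho,U,V_1,\dots,V_{n-2}$ with $U\in\Pi\cap a^\perp$ and $V_i\in\Pi^\perp\cap z^\perp$. It is parallel along the $\rho$-geodesics. For a field $R$ of curvature tensors, let $\bar R$ be its average under $G=O(\Pi)\times O(\Pi^\perp)$. Let $R_1,R_2,R_3,R_4$ be the sectional curvatures of $\bar R$ on
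$$\partial_\rho\wedge U,\qquad\partial_\rho\wedge V_1,\qquad U\wedge V_1,\qquad V_1\wedge V_2,$$
respectively. The last occurs only for $n\ge4$. These are functions of $\rho$ with $\|R_i\|_{C^s[0,\pi/2]}\lesssim\|R\|_{C^s}$.

The projection of $x\wedge e$ to $T_yS$ is $\pm\sin\rho\;\partial_\rho\wedge U$. Since $E_i\ge0$, we get
$$I_n(E_1)\lesssim m(E),\qquad I_n(Q_i)\lesssim\|Q\|_{L^1}.\tag{17}$$

**Bianchi identities.** From now on $R=Lh=E-Q$. Then $\bar R=L\bar h$, where $\bar h$ is the $G$-average of $h$. By invariance, $g_0+t\bar h$ is a doubly warped product
$$d\ell^2+v(\ell)^2d\phi^2+w(\ell)^2g_{\mathbb S^{n-2}}.$$
Its four sectional curvatures, minus 1, are
$$K_1=-\frac{v''}v-1,\quad K_2=-\frac{w''}w-1,\quad K_3=-\frac{v'w'}{vw}-1,\quad K_4=\frac{1-w'^2}{w^2}-1 .$$
Direct differentiation gives
$$(vwK_3)'=vw'K_1+v'wK_2,\qquad(w^2K_4)'=2ww'K_2.$$
At $t=0$ all $K_i$ vanish, and $\partial_t|_0K_i=R_i$. Writing $\mathsf s=\sin\rho$ and $\mathsf c=\cos\rho$, we obtain
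$$(\mathsf{sc}\,R_3)'=\mathsf c^2R_1-\mathsf s^2R_2,\qquad(\mathsf s^2R_4)'=2\,\mathsf{sc}\,R_2 .$$
Multiply the first identity by $\mathsf c$ and the second by $1-\mathsf s^{n-3}$, and integrate over $[0,\pi/2]$. The boundary terms vanish, so
$$\int\mathsf s^2\mathsf c\,(R_2+R_3)=\int\mathsf c^3R_1,\tag{18}$$
$$(n-3)\int\mathsf s^{n-2}\mathsf c\,R_4=2\int(1-\mathsf s^{n-3})\,\mathsf{sc}\,R_2\qquad(n\ge4).\tag{19}$$

**Estimates.** Put
$$\mu=\frac{m(E)+\|Q\|_{L^1}}A,\qquad\nu=\mu^{\frac{s+1}{s+1+n}}.$$
By (17) and Lemma 5, $I_0(E_1)\lesssim A\nu$ and $I_0(Q_i)\lesssim A\nu$. Since $E_2,E_3\ge0$, identity (18) gives
$$I_2(E_2)+I_2(E_3)=\int\mathsf c^3(E_1-Q_1)+\int\mathsf s^2\mathsf c\,(Q_2+Q_3)\lesssim A\nu .$$
Thus $I_2(R_i)\lesssim A\nu$ for $i=1,2,3$. A second use of Lemma 5 yields
$$I_1(R_i)\lesssim A\,\nu^{\frac{s+2}{s+3}}=A\,\mu^{1/p}\qquad(i=1,2,3).$$

The function $\mathrm{scal}\,\bar R$ is a fixed linear combination of the $R_i$. Using $\mathsf s^{n-2}\le\mathsf s$ for $R_1,R_2,R_3$, and (19) for $R_4$, we get
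$$\Big|\int\mathrm{scal}\,R\,d\sigma\Big|\lesssim A\,\mu^{1/p}.$$
On the other hand, the trace of (4) and Proposition 3 give
$$\int\mathrm{scal}\,R\,d\sigma=-(n-1)\int\mathrm{tr}\,h\,d\sigma=2(n-1)\delta+O(\delta^{2-4\eta})\ge\delta .$$
Hence $\mu\gtrsim(\delta/A)^p$. $\square$

## 7. Proofs of Theorems A and B

If $\delta=0$, take an isometry. So assume $\delta>0$. Two-sided sectional curvature bounds control $|\mathrm{Rm}|$, so in every case (11) holds with $s=0$, after enlarging $\Lambda$.

**Theorem B.** Apply Proposition 4 with $s=0$ and $\eta=\alpha/8$. Since $m(E)\ge0$, for small $\delta$ we get
$$\mathrm{Lip}(T)\le1+O(\delta^{2-\alpha/2})\le1+\delta^{2-\alpha}.\qquad\square$$

**Theorem A.** In case (a), take $s=n+1$. By (12), Proposition 6 applies with $A$ a constant. Its right side is then comparable to $\delta^q$, where
$$q=p=\frac{(2n+2)(n+4)}{(n+2)(n+3)}=2-\frac4{(n+2)(n+3)}<2 .$$

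In case (b), take $s=0$ and put $\zeta=\delta^{1-1/(2n)}$, so that $\|E\|_\infty\lesssim\zeta$. Elliptic estimates for the invertible operator $P$, together with (4) and (2), give
$$\|h\|_{C^1}\lesssim\|Ph\|_\infty\lesssim\zeta+\|h\|_{C^1}^2 .$$
Since $\|h\|_{C^1}$ is small, $\|h\|_{C^1}\lesssim\zeta$, and hence $\|Q\|_\infty\lesssim\zeta$. Proposition 6 therefore applies with $A=C\zeta$ and $p=3(n+1)/2$. Its right side is comparable to $\delta(\delta/\zeta)^{p-1}=\delta^q$, where
$$q=1+\frac{3n+1}{4n}<2 .$$

In either case $q$ depends only on $n$, and we choose $\eta=(2-q)/8$. Propositions 3, 4 and 6 give
$$\mathrm{Lip}(T)^{-2}\ge1+c\,\delta^q-C\delta^{2-4\eta}\ge1+\tfrac c2\,\delta^q$$
for small $\delta$, because $2-4\eta>q$. Since $q<2$, decreasing $\delta_0$ gives $\mathrm{Lip}(T)\le1-\delta^2$.

The singular values of $dT$ are at most 1, and their product is the constant Jacobian $1-\delta$. So each is at least $1-\delta$. As $T$ is a diffeomorphism, this gives the lower distance bound. $\square$

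## 8. Proof of Theorem C

The example is a conformal perturbation, as is the spectral counterexample in [LWX]. Here the obstruction is the length of one great circle.

**Step 1: interior points of $\mathcal C$.** Tensors of strictly positive sectional curvature lie in the interior of $\mathcal C$. So does any $R\ge0$ that vanishes on exactly one 2-plane. To see this, use the hypothesis and $O(n)$-invariance to choose $Z\in\mathcal C$ that is negative on that plane. For small $\epsilon>0$, the tensor $R-\epsilon Z$ is positive on every plane. Hence $R=(R-\epsilon Z)+\epsilon Z\in\mathrm{int}\,\mathcal C$.

**Step 2: the metric.** For a function $F$ on $S$, let $B_F=\nabla^2F+Fg_0$. This is the restriction to $TS$ of the Euclidean Hessian of the 1-homogeneous extension of $F$. The conformal change formula gives, for orthonormal $u,v$,
$$L(-2Fg_0)(u,v,u,v)=B_F(u,u)+B_F(v,v).$$

Fix a 2-plane $\Pi\subset\mathbb R^{n+1}$ and the great circle $\Gamma=\Pi\cap S$. Let $y^\perp$ be the component of $y$ in $\Pi^\perp$, so that $|y^\perp|=\sin\rho$ in the notation of §6. For small $\theta>0$, put
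$$F=F_\theta-2\theta\psi,\qquad F_\theta(y)=\sqrt{|y^\perp|^2+\theta^2|y|^2},\qquad\psi=1-2|y^\perp|^2 .$$

The function $F_\theta$ is a Euclidean norm on $\mathbb R^{n+1}$, so $B_{F_\theta}>0$. On $\Gamma$, the eigenvalues of $B_\psi$ are $1,-3,\dots,-3$. Hence there is $\rho_0>0$, independent of $\theta$, such that on $\{\rho\le\rho_0\}$ the trace of $B_\psi$ on every 2-plane is negative. On this set, $L(-2Fg_0)$ has positive sectional curvature.

On $\{\rho\ge\rho_0\}$, we have $F\to F_0=|y^\perp|$ in $C^2$ as $\theta\to0$. There $B_{F_0}$ is $1/\sin\rho$ times an orthogonal projection of rank $n-2$. So $L(-2F_0g_0)$ is nonnegative and vanishes on exactly one plane at each point.

By Step 1 and compactness, we can fix $\theta\in(0,1)$ such that $L(-2Fg_0)\in\mathrm{int}\,\mathcal C$ everywhere. Since $E(g_t)=t\,L(-2Fg_0)+O(t^2)$, we have $E(g_t)\in\mathcal C$ for small $t>0$. On $\Gamma$ we have $F=-\theta$. Thus $g_t\ge e^{\theta t}g_0$ on a fixed neighbourhood of $\Gamma$.

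**Step 3: the obstruction.** Constants may now depend on $F$. Let $T:(S,g_0)\to(S,g_t)$ be surjective. We may assume $\mathrm{Lip}(T)\le1+t$, since otherwise there is nothing to prove. Then, in the round distance,
$$d(Tx,Ty)\le d(x,y)+O(t).$$

Given $x$, choose $x'$ with $Tx'=-Tx$. Then $d(x,x')\ge\pi-O(t)$, so $d(x',-x)=O(t)$. For every $y$,
$$\pi-d(Tx,Ty)=d(Tx',Ty)\le d(x',y)+O(t)\le\pi-d(x,y)+O(t).$$
Thus $\langle Tx,Ty\rangle=\langle x,y\rangle+O(t)$ for all $x,y$. Applying this to an orthonormal basis shows that $T$ is uniformly $O(t)$-close to an orthogonal map. After precomposing with its inverse, we may assume $d(Tx,x)=O(t)$.

The loop $T|_\Gamma$ then lies in $\{\rho\le Ct\}$ and has winding number one in $\phi$. Since $g_0\ge\cos^2\!\rho\,d\phi^2$, its $g_t$-length is at least $2\pi e^{\theta t/2}\cos(Ct)$. Therefore, for small $t$,
$$\mathrm{Lip}(T)\ge e^{\theta t/2}\cos(Ct)\ge1+\theta t/3.\qquad\square$$
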